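\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\CeP}{\mathsf{C_{=}P}}
\newcommand{\ETH}{\mathsf{ETH}}
\newcommand{\Deck}{\mathrm{SameDeck}}
\newcommand{\sub}{\mathrm{sub}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\emb}{\mathrm{emb}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\F}{\mathbb{F}_2}

\title{Hard to tell from the cards:\\ Comparing decks of graphs is $\CeP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$k$-deck} of an $n$-vertex graph is the multiset of its induced $k$-vertex subgraphs, taken up to isomorphism. Two $n$-vertex graphs have the same $k$-deck exactly if they agree on the subgraph counts, or equivalently the homomorphism counts, of all patterns with at most $k$ vertices. This can be tested in polynomial time when $k$ is constant, and for $k=n$ it is the graph isomorphism problem.

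We show that the problem is much harder between these two ends. It is complete for the exact counting class $\CeP$ throughout the range $n^{\varepsilon}\le k\le n-(1+\varepsilon)n/\log_2 n$. For directed graphs, the range extends to $k\le n-n^{\varepsilon}$. This is optimal under the exponential-time hypothesis, since subexponential time suffices when $k$ or $n-k$ is $n^{o(1)}$. We also show that, with $k$ as the parameter, comparing $k$-decks is equivalent to comparing numbers of $k$-cliques.

Our reduction uses Cai--F\"urer--Immerman graphs to cancel all pattern counts except for multiples of one hard quantity. It then attaches an \emph{amplifier}, a large graph storing one bit that cannot be read without inspecting almost all of its vertices.
\end{abstract}

\section{Introduction}

All graphs and digraphs in this paper are finite and have no loops or parallel edges. To treat them together, we use \emph{mixed graphs}, in which any two vertices are joined by an undirected \emph{edge}, by a directed \emph{arc}, or not at all. A graph is a mixed graph without arcs, and a digraph becomes a mixed graph when every pair of opposite arcs is read as an edge. Vertices may carry colors, and one vertex may be a root; isomorphisms must then respect this information. We write $\sub(F,G)$ and $\ind(F,G)$ for the numbers of subgraphs and of induced subgraphs of $G$ that are isomorphic to $F$. Logarithms have base $2$.

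\subsection{Decks of graphs}

The \emph{$k$-deck} of $G$ is the multiset of isomorphism types of the induced $k$-vertex subgraphs of $G$. These subgraphs are called \emph{cards}. The deck holds all information that can be obtained by counting patterns with at most $k$ vertices, as the following standard fact shows. We recall its proof in Section~\ref{sec:prelim}.

\begin{fact}\label{fact:equiv}
Let $G$ and $G'$ be mixed graphs, possibly colored, with $n\ge k$ vertices each. The following are equivalent:
\begin{enumerate}
\item[(a)] $G$ and $G'$ have the same $k$-deck.
\item[(b)] $G$ and $G'$ have the same $j$-deck for every $j\le k$.
\item[(c)] $\sub(F,G)=\sub(F,G')$ for every $F$ with at most $k$ vertices.
\item[(d)] $\sub(F,G)=\sub(F,G')$ for every connected $F$ with at most $k$ vertices.
\end{enumerate}
\end{fact}

For graphs, the subgraph counts in (c) can be replaced by homomorphism counts~\cite[Chapter~5]{Lovasz}. In machine learning, the $k$-deck is the feature vector behind the graphlet kernel~\cite{graphlet}.

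Decks come from reconstruction theory. Kelly~\cite{Kelly} conjectured that, for every fixed $\ell$, all large graphs are determined by their $(n-\ell)$-decks; see~\cite{KW} for a survey. Two classical results limit what can be hoped for. N\'ydl~\cite{Nydl} constructed, for every $\alpha<1$, arbitrarily large non-isomorphic graphs with the same $\lfloor\alpha n\rfloor$-deck. Stockmeyer~\cite{Stockmeyer} constructed arbitrarily large non-isomorphic tournaments with the same $(n-1)$-deck.

We study the problem $\Deck$ of deciding, on input two $n$-vertex graphs and a number $k\le n$, whether the graphs have the same $k$-deck. For a function $k(n)$, we write $\Deck(k)$ for the restriction to inputs with $k=k(n)$.

\subsection{Known results on comparing decks}

Decks can be compared by listing all cards and running Babai's isomorphism test~\cite{Babai} on all pairs of cards.

\begin{fact}\label{fact:brute}
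On graphs and on digraphs, $\Deck$ can be solved in time $\binom{n}{k}^{2}\cdot\exp((\log n)^{O(1)})$.
\end{fact}

The problem is thus quasi-polynomial at both ends of the range of $k$. Near the upper end, Hemaspaandra, Hemaspaandra, Radziszowski and Tripathi~\cite{HHRT} related various problems on $(n-c)$-decks for constant $c$ to graph isomorphism. For words, where cards are subsequences, decks can even be compared in polynomial time when $k$ is part of the input~\cite{binomial}.

The closest hardness results are due to B\"oker, Chen, Grohe and Rattan~\cite{BCGR}. They showed that it is $\CeP$-complete to decide whether two graphs admit equally many homomorphisms from every \emph{complete} graph. For arbitrary patterns of size at most $k$, they proved $\mathsf{\#W[1]}$-hardness of a variant in which a difference of counts has to be output. It is also $\mathsf{coNP}$-hard to decide whether two graphs are equivalent under the $k$-dimensional Weisfeiler--Leman algorithm when $k$ is part of the input~\cite{Seppelt,LRS}. That problem concerns patterns of treewidth at most $k$ and unbounded size.

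To our knowledge, the complexity of $\Deck$ itself has remained open. It does not follow from the hardness of counting any single pattern, because a reduction must make the counts of \emph{all} patterns agree on yes-instances. For $k$ close to $n$, there is a second obstacle. Unless graph isomorphism is hard, the reduction must produce non-isomorphic graphs with equal decks, so it has to contain a proof of N\'ydl's theorem.

\subsection{Hardness for almost all card sizes}

A language belongs to the class $\CeP$ if it is the set of inputs on which two $\mathsf{\#P}$-functions agree~\cite{Wagner,FFK}. This class contains $\mathsf{coNP}$, and its complete problems lie outside the polynomial hierarchy unless the hierarchy collapses~\cite{Toda,Toran}. Completeness always refers to deterministic polynomial-time many-one reductions.

We call a function $k:\mathbb{N}\to\mathbb{N}$ \emph{steady} if $k(n)$ can be computed in time polynomial in $n$, and if $k(n)\le n$ and $k(n+1)\le k(n)+1$ for all $n$. Our main result is the following.

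\begin{thm}\label{thm:graphs}
The problem $\Deck$ is $\CeP$-complete. Moreover, let $\varepsilon>0$ and let $k$ be a steady function such that
\[
n^{\varepsilon}\;\le\;k(n)\;\le\;n-(1+\varepsilon)\frac{n}{\log n}
\]
for all large $n$. Then $\Deck(k)$ is $\CeP$-complete.
\end{thm}

The upper limit in this theorem is tied to reconstruction. If all large graphs are determined by their $k(n)$-decks, then $\Deck(k)$ is the isomorphism problem and hence not $\CeP$-hard, unless $\mathsf{NP}=\mathsf{coNP}$. We know of no family of non-isomorphic graphs with equal decks for $n-k=o(n/\log n)$. For digraphs this obstacle is absent, and we obtain the full range.

\begin{thm}\label{thm:digraphs}
Let $\varepsilon>0$ and let $k$ be a steady function with $n^{\varepsilon}\le k(n)\le n-n^{\varepsilon}$ for all large $n$. Then $\Deck(k)$ is $\CeP$-complete on digraphs.
\end{thm}

If $\min\{k,n-k\}=n^{o(1)}$, then Fact~\ref{fact:brute} gives running time $\exp(n^{o(1)})$. This rules out even $\mathsf{coNP}$-hardness under the exponential-time hypothesis $\ETH$~\cite{IPZ}.

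\subsubsection*{Implications for running times}

Our reduction also shows that the algorithm from Fact~\ref{fact:brute} is optimal, up to a constant factor in the exponent, in two natural regimes. In the first, the cards contain a fixed fraction of the vertices. Here hardness holds even for bounded degree, where isomorphism can be tested in polynomial time~\cite{Luks}.

\begin{thm}\label{thm:linear}
For every rational $0<\alpha<1$, there is a constant $D$ such that $\Deck(\lfloor\alpha n\rfloor)$ is $\CeP$-complete on graphs of maximum degree at most $D$. Assuming $\ETH$, it cannot be solved in time $2^{o(n)}$ on these graphs.
\end{thm}

In the second regime, $k$ is a parameter.

\begin{thm}\label{thm:param}
Parameterized by $k$, the problem $\Deck$ is equivalent under parameterized many-one reductions to deciding whether two graphs have equally many $k$-cliques. It is $\mathsf{coW[1]}$-hard, and assuming $\ETH$, it cannot be solved in time $f(k)\,n^{o(k)}$ for any computable function $f$.
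\end{thm}

\subsection{Proof outline}

All four theorems follow from one reduction. It takes two ingredients: an \emph{instance}, which supplies the hardness, and an \emph{amplifier}, which controls the size of the cards.

\subsubsection*{Instances}

For a graph $S$, an \emph{$S$-colored graph} is a graph $H$ whose vertices are partitioned into non-empty classes $V_v(H)$ for $v\in V(S)$, such that edges only run between classes $V_u(H)$ and $V_v(H)$ with $uv\in E(S)$. We denote the set of these edges by $E_{uv}(H)$. A \emph{transversal} of $H$ chooses a vertex $h_v\in V_v(H)$ for every $v$, such that $h_uh_v\in E(H)$ for all $uv\in E(S)$.

\begin{defn}
An \emph{instance} consists of a $2$-connected graph $S$ that contains $K_4$, a vertex $s\in V(S)$, an $S$-colored graph $H$, and a function $z:V_s(H)\to\F$. For $p\in\F$, let $Z_p$ be the number of transversals with $z(h_s)=p$. The instance is \emph{balanced} if $Z_0=Z_1$.
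\end{defn}

It is routine to show that recognizing balanced instances is $\CeP$-hard. We take the product of $H$ with a Cai--F\"urer--Immerman (CFI) graph~\cite{CFI} over $S$. Curticapean~\cite{Curticapean} used such products to cancel the counts of all patterns that miss an edge class, and we use them for the same purpose. The product can be connected to the outside in two ways. Among subgraphs that use at most $|V(S)|$ vertices of the product, only transversals can tell these two ways apart.

\subsubsection*{Amplifiers}

A transversal contains only a small fraction of the vertices in the product. To reach larger cards, we connect the product to a mixed graph $A$ with two disjoint vertex sets $P_0$ and $P_1$, called \emph{ports}. Indices of ports are read in $\F$. For $b\in\F$, we define two versions of $A$:
\begin{itemize}
\item The colored version $A^b$ gives color $i$ to the vertices in $P_{i+b}$ for $i\in\F$, and a third color to all other vertices.
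\item The rooted version $A^{\bullet}_b$ is uncolored. It has an additional root vertex, which is joined by edges to all vertices in $P_b$.
\end{itemize}

\begin{defn}\label{def:amp}
A mixed graph $A$ with ports is an \emph{amplifier of order $t\ge1$} if
\begin{enumerate}
\item[(A1)] $A^0$ and $A^1$ have the same $(t-1)$-deck,
\item[(A2)] some rooted mixed graph $R$ with $t$ non-root vertices has $\sub(R,A^{\bullet}_0)\ne\sub(R,A^{\bullet}_1)$, and
\item[(A3)] neither $A^{\bullet}_0$ nor $A^{\bullet}_1$ contains a $K_4$ formed by edges.
\end{enumerate}
\end{defn}

Informally, exactly $t$ vertices are needed to see which port is which. Condition (A3) allows us to locate $S$ inside a pattern without using colors.

\begin{example}\label{ex:trivial}
A single vertex $v$ with $P_0=\{v\}$ and $P_1=\emptyset$ is an amplifier of order $1$. The graph $R$ in (A2) is an edge at the root.
\end{example}

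The reduction adds the number of vertices needed in the product to the number needed in the amplifier. We write $\Delta(S)$ for the maximum degree of $S$.

\begin{thm}\label{thm:reduction}
Given an instance with $m=|V(S)|$, an amplifier $A$ of order $t$, and a number
\[
n\;\ge\;2^{\Delta(S)}|V(H)|+|V(A)|,
\]
one can construct in time $\mathrm{poly}(n)$ two uncolored $n$-vertex mixed graphs that have the same $(m+t)$-deck if and only if the instance is balanced. If $A$ is a graph, then so are the two outputs.
\end{thm}

It remains to find amplifiers whose order is close to their number of vertices. For digraphs, Stockmeyer's tournaments waste no vertex at all.

\begin{lem}\label{lem:tournament}
For every $h\ge1$, there is an amplifier of order $2^h$ that is a tournament on $2^h$ vertices. It can be constructed in time polynomial in its size.
\end{lem}

For graphs, we attach $d$ long paths of distinct lengths to a small gadget, in which the odd permutations of the attachment points exchange the ports. Differences of subgraph counts then become sums of $d\times d$ determinants, and these vanish unless the subgraph is large enough to fill $d-1$ of the paths.

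\begin{lem}\label{lem:legs}
For all $d\ge2$ and $L\ge1$, there is a graph $A$ that is an amplifier of some order $t$ with
\[
(d-1)L\le t\le d(L+d)\qquad\text{and}\qquad |V(A)|\le t+L+2^{d+1}.
\]
Its ports are single vertices, and its maximum degree is bounded in terms of $d$. Both $A$ and $t$ can be computed in time polynomial in $|V(A)|$.
\end{lem}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} proves Fact~\ref{fact:equiv}, places $\Deck$ in $\CeP$, and provides hard instances. The amplifiers are constructed in Section~\ref{sec:amp}. We prove Theorem~\ref{thm:reduction} in Section~\ref{sec:reduction} and derive Theorems~\ref{thm:graphs}--\ref{thm:param} from it in Section~\ref{sec:applications}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Subgraphs of a mixed graph are obtained by deleting vertices, edges and arcs. Subgraphs of a rooted graph keep the root. Connectivity and blocks refer to the underlying undirected graph. We write $[\phi]$ for $1$ if the statement $\phi$ holds and for $0$ otherwise.

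\subsection*{Decks and subgraph counts}

\begin{proof}[Proof of Fact~\ref{fact:equiv}]
Every set of $j\le k$ vertices lies in $\binom{n-j}{k-j}>0$ sets of $k$ vertices, so (a) and (b) are equivalent. We have $\sub(F,G)=\sum_{F'}\sub(F,F')\,\ind(F',G)$, where $F'$ ranges over the isomorphism types with $|V(F)|$ vertices. This system is unitriangular when the types are ordered by their total numbers of edges and arcs. Hence (b) and (c) are equivalent.

Clearly (c) implies (d). For the converse, let $\emb(F,G)=\aut(F)\,\sub(F,G)$ count the injective homomorphisms, where $\aut(F)$ is the number of automorphisms. Let $F$ be the disjoint union of non-empty $F_1$ and $F_2$. Sorting pairs of embeddings by the way they overlap gives
\[
\emb(F_1,G)\,\emb(F_2,G)=\emb(F,G)+\sum_{F'}\emb(F',G)
\]
for a list of mixed graphs $F'$ that does not depend on $G$. All of $F_1$, $F_2$ and the $F'$ have fewer vertices than $F$, so (c) follows by induction on $|V(F)|$.
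\end{proof}

To compare decks by comparing two numbers, we use a sum of squares. The \emph{modular product} $G\diamond G'$ is the graph on $V(G)\times V(G')$ in which $(u,u')$ and $(v,v')$ are adjacent if $u\ne v$, $u'\ne v'$, and the map $u\mapsto u'$, $v\mapsto v'$ is an isomorphism of the induced two-vertex subgraphs. Let $c_k(G,G')$ be the number of $k$-cliques in $G\diamond G'$.

\begin{lem}\label{lem:upper}
Mixed graphs $G$ and $G'$ have the same $k$-deck if and only if
\[
c_k(G,G)+c_k(G',G')=2\,c_k(G,G').
\]
In particular, $\Deck$ lies in $\CeP$, both on graphs and on digraphs.
\end{lem}

\begin{proof}
The $k$-cliques of $G\diamond G'$ are the isomorphisms between induced $k$-vertex subgraphs of $G$ and $G'$. Thus $c_k(G,G')=\sum_F\aut(F)\,\ind(F,G)\,\ind(F,G')$, summed over the isomorphism types with $k$ vertices. The two sides of the equation therefore differ by $\sum_F\aut(F)\,(\ind(F,G)-\ind(F,G'))^2$. Both sides are $\mathsf{\#P}$-functions.
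\end{proof}

\subsection*{Hard instances}

We call an instance \emph{sparse} if $\Delta(S)\le10$ and every class of $H$ has at most $8$ vertices. A sparse instance with $m=|V(S)|$ satisfies $2^{\Delta(S)}|V(H)|\le2^{13}m$.

\begin{lem}\label{lem:sparse}
Deciding whether a sparse instance is balanced is $\CeP$-hard. Assuming $\ETH$, it cannot be done in time $2^{o(m)}$. Both statements remain true if $m$ is required to exceed any fixed constant.
\end{lem}

\begin{proof}
Let $\varphi$ be a CNF formula with clauses $C_1,\dots,C_m$ of at most three literals each, in which every variable occurs. By repeating clauses, we may assume that $m\ge4$ and that $m$ exceeds the given constant. Define $S$ on $\{1,\dots,m\}$ as the union of
\begin{itemize}
\item for every variable, a path through the clauses that contain it,
\item the cycle $1,2,\dots,m$, and
\item the complete graph on $\{1,2,3,4\}$.
\end{itemize}
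Then $S$ is $2$-connected, contains $K_4$, and has maximum degree at most $6+2+2$. Let $V_i(H)$ be the set of satisfying assignments to the variables of $C_i$. For $ij\in E(S)$, join assignments in $V_i(H)$ and $V_j(H)$ if they agree on their common variables. The transversals of $H$ correspond bijectively to the satisfying assignments of $\varphi$. Set $s=1$.

It is $\CeP$-complete to decide whether a Boolean circuit accepts exactly half of its inputs; see~\cite{Wagner,FFK}. By introducing one variable for each gate, we obtain a formula $\varphi$ whose satisfying assignments correspond bijectively to the inputs of the circuit, with a variable $y$ holding the output. We add tautological clauses so that every variable occurs and $C_1=(y\vee\neg y)$, and we let $z$ return the value of $y$. The instance is balanced if and only if the circuit accepts half of its inputs.

For the second statement, start from any $3$-CNF formula and let $z$ be identically $0$. Then the instance is balanced if and only if the formula is unsatisfiable. By the sparsification lemma~\cite{IPZ}, $\ETH$ rules out deciding this in time $2^{o(m)}$.
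\end{proof}

\section{Constructing amplifiers}\label{sec:amp}

\subsection*{Tournaments}

The following tournaments, their rigidity, and the idea of matching their cards are due to Stockmeyer~\cite{Stockmeyer}. We give a short proof of the properties we need, in binary notation.

\begin{proof}[Proof of Lemma~\ref{lem:tournament}]
Let $T_h$ have vertex set $\F^h$, and put $x_{h+1}=0$ for every vertex $x$. If $j$ is the first position in which $x$ and $y$ differ, then there is an arc from $x$ to $y$ if and only if
\begin{equation}\label{eq:arc}
x_j+x_{j+1}+y_{j+1}=0.
\end{equation}
Exchanging $x$ and $y$ changes the left-hand side by $1$, so this defines a tournament. Let $A=T_h$ and $P_i=\{x: x_1=i\}$.

For (A1), fix a vertex $u$ and define a permutation $\tau$ of $\F^h$ by
\[
\tau(x)_j=x_j+[x_1\dots x_{j-1}=u_1\dots u_{j-1}]\qquad(1\le j\le h).
\]
It exchanges the ports and sends $u$ to its bitwise complement $\bar u$. Let $x$ and $y$ first differ in position $j$, and let $w$ be their common prefix of length $j-1$. If $w$ is not a prefix of $u$, then $\tau$ changes none of the terms in~\eqref{eq:arc}. If $w$ is a prefix of $u$ and $j<h$, then $\tau$ changes $x_j$ and exactly one of $x_{j+1}$ and $y_{j+1}$. If $w$ is a prefix of $u$ and $j=h$, then $u\in\{x,y\}$. Hence $\tau$ is an isomorphism from $A^0-u$ to $A^1-\bar u$. Since $u\mapsto\bar u$ is a bijection, the $(2^h-1)$-decks agree.

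For (A2), we first show that $T_h$ has only the trivial automorphism. For each $j<h$, a vertex $x$ has arcs to exactly half of the vertices that first differ from it in position $j$. It has an arc to the one remaining vertex if and only if $x_h=0$. The out-degree of $x$ thus determines $x_h$, so every automorphism preserves the last coordinate. For either value of that coordinate, the vertices with this value induce a copy of $T_{h-1}$. As $T_0$ is a single vertex, the claim follows by induction.

It follows that $A^{\bullet}_0$ and $A^{\bullet}_1$ are not isomorphic. They have equally many vertices, edges and arcs, so $R=A^{\bullet}_0$ occurs once in the former and not at all in the latter. Finally, (A3) holds because the edges of $A^{\bullet}_b$ form a star.
\end{proof}

\subsection*{Undirected graphs}

Our construction combines two familiar objects. Pendant paths of nearly equal lengths occur in N\'ydl's trees with equal decks, see~\cite{KW}. Oriented subsets, as in simplicial homology, serve to record the sign of a permutation.

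Fix $d\ge2$ and $L\ge1$, and put $L_x=L+x$ for $x\in\{1,\dots,d\}$. For $1\le j\le d$, the \emph{layer} $Q_j$ is the set of $j$-tuples of distinct elements of $\{1,\dots,d\}$, taken up to even permutations of the positions. We write $\langle x_1,\dots,x_j\rangle$ for the class of a tuple. For $j\ge2$, every $j$-element set carries exactly two classes, and we call them \emph{opposite}. The graph $A$ consists of
\begin{itemize}
\item the layers $Q_1,\dots,Q_d$, with an edge between $\langle x_1,\dots,x_j\rangle$ and $\langle x_1,\dots,x_{j+1}\rangle$ for every tuple $(x_1,\dots,x_{j+1})$ of distinct elements,
\item for every $x\in\{1,\dots,d\}$, a path on $L_x$ vertices, called \emph{leg $x$}, one end of which is its \emph{foot}, and
\item edges from every $\langle x_1,\dots,x_j\rangle$ to the feet of the legs $x_1,\dots,x_j$.
\end{itemize}
The top layer $Q_d$ has two vertices. Let $P_0$ contain $\langle1,\dots,d\rangle$, and let $P_1$ contain its opposite. We will show that $A$ is an amplifier of order
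\[
t=d+L_2+\dots+L_d.
\]

Let $\hat A\supseteq A$ be obtained by extending every leg to $L_d$ vertices. A permutation $\pi$ of $\{1,\dots,d\}$ acts as an automorphism of $\hat A$, by sending leg $x$ to leg $\pi(x)$ and $\langle x_1,\dots,x_j\rangle$ to $\langle\pi(x_1),\dots,\pi(x_j)\rangle$. It exchanges the ports if and only if it is odd. A permutation of parity $b$ is therefore an isomorphism from $\hat A^0$ to $\hat A^b$.

Call a connected subgraph $C$ of $\hat A$ \emph{tall} if it meets every layer. A tall subgraph meets leg $x$ in a path that starts at the foot, or not at all. Let $a_x(C)\ge0$ be the number of its vertices on leg $x$, and define
\[
\delta(C)=\det\big([a_x(C)\le L_y]\big)_{1\le x,y\le d}.
\]

\begin{lem}\label{lem:det}
For every connected colored graph $F$, we have
\[
\sub(F,A^0)-\sub(F,A^1)=\frac{2}{d!}\sum_C\delta(C),
\]
where $C$ ranges over the tall subgraphs of $\hat A^0$ that are isomorphic to $F$.
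\end{lem}

\begin{proof}
For $1\le j\le d$, consider the map that replaces every vertex in the layers above $Q_j$ by its opposite and fixes all other vertices. On these layers, the map can be described as exchanging the first two entries of each tuple. It therefore preserves the edges among these layers, as well as their edges to the feet. It exchanges the ports if $j<d$, and the ports lie in $Q_j$ if $j=d$. In both cases, it is an isomorphism from $A^0-Q_j$ to $A^1-Q_j$ that maps every layer to itself. Grouping the copies of $F$ by the set of layers they meet, we see that $A^0$ and $A^1$ contain equally many copies that are not tall.

Let $N_b$ be the number of tall copies of $F$ in $A^b$, and let $\pi$ have parity $b$. Then $C\mapsto\pi(C)$ is a bijection from the tall copies in $\hat A^0$ to those in $\hat A^b$. The image $\pi(C)$ lies in $A^b$ if and only if $a_x(C)\le L_{\pi(x)}$ for all $x$. Hence
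\[
N_b=\sum_C\prod_{x=1}^d[a_x(C)\le L_{\pi(x)}].
\]
Multiplying by the sign of $\pi$ and summing over all $\pi$ gives $\frac{d!}{2}(N_0-N_1)=\sum_C\delta(C)$.
\end{proof}

\begin{lem}\label{lem:large}
Let $C$ be tall with $\delta(C)\ne0$. Then $C$ has at least $t$ vertices. If it has exactly $t$ vertices, then it contains exactly one vertex from each layer, and the numbers $a_x(C)$ are $0,L_2,\dots,L_d$ in some order.
\end{lem}

\begin{proof}
Row $x$ of the matrix is determined by the least $y$ with $a_x(C)\le L_y$, which exists because $a_x(C)\le L_d$. The rows are distinct, so each $y\in\{1,\dots,d\}$ arises from exactly one $x$. For $y\ge2$, this $x$ satisfies $L_{y-1}<a_x(C)\le L_y$, that is, $a_x(C)=L_y$. These $d-1$ legs and one vertex from each layer already account for $t$ vertices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:legs}]
The bounds on $t$, the degree bound and the running time are immediate. The layers contain $d+2(2^d-1-d)$ vertices in total, so $|V(A)|-t=2(2^d-1-d)+L_1\le2^{d+1}+L$.

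By Lemmas~\ref{lem:det} and~\ref{lem:large}, every connected colored graph with fewer than $t$ vertices occurs equally often in $A^0$ and $A^1$. Fact~\ref{fact:equiv} now gives (A1). The feet, the odd layers and the even layers form three independent sets, and the remaining vertices of $A^{\bullet}_b$ have degree at most $2$. This gives (A3).

For (A2), let $W$ consist of a path $q_1\dots q_d$ and of $d-1$ further paths. For $1\le i<d$, the $i$-th further path has $L_{i+1}$ vertices, and its first vertex is adjacent to $q_i,\dots,q_d$. Then $W$ has $t$ vertices. Let $R$ be obtained from $W$ by adding a root adjacent to $q_d$. The number $\sub(R,A^{\bullet}_b)$ counts the copies of $W$ in $A^b$ in which the vertex of color $0$ plays the role of $q_d$. Summing Lemma~\ref{lem:det} over the colored isomorphism types of such copies, we obtain
\begin{equation}\label{eq:witness}
\sub(R,A^{\bullet}_0)-\sub(R,A^{\bullet}_1)=\frac{2}{d!}\sum_C\delta(C),
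\end{equation}
where $C$ ranges over the tall copies of $W$ in $\hat A$ in which $\langle1,\dots,d\rangle$ plays the role of $q_d$.

Consider such a copy with $\delta(C)\ne0$. By Lemma~\ref{lem:large}, it has one vertex in each layer, it contains $d-1$ feet, and it has as many edges on legs as $W$ has on its further paths. It has at most $d-1$ edges between layers, and its vertex in $Q_j$ is adjacent to at most $\min\{j,d-1\}$ of its feet. Since $C$ has as many edges as $W$, all these bounds are attained. The layer vertices of $C$ thus form a path. By induction on $j$, there is an ordering $x_1,\dots,x_d$ of $\{1,\dots,d\}$ such that the vertex in $Q_j$ is $\langle x_1,\dots,x_j\rangle$. This ordering is even, because the top vertex is $\langle1,\dots,d\rangle$.

The feet in $C$ are those of the legs $x_1,\dots,x_{d-1}$, and the foot of leg $x_i$ has degree $d-i+2\ge3$ in $C$. The only vertices of degree $1$ are the far ends of the legs. Walking from each of them to the first vertex of degree at least $3$, and comparing with $W$, we find that
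\[
a_{x_i}(C)=L_{i+1}\quad\text{for }1\le i<d,\qquad a_{x_d}(C)=0.
\]
Conversely, every even ordering yields exactly one copy of this form. When its rows are listed in the order $x_d,x_1,\dots,x_{d-1}$, the matrix defining $\delta(C)$ is unitriangular. Hence $\delta(C)=(-1)^{d-1}$ for each of the $d!/2$ even orderings, and~\eqref{eq:witness} equals $(-1)^{d-1}\ne0$.
\end{proof}

\section{Attaching an amplifier to an instance}\label{sec:reduction}

We now prove Theorem~\ref{thm:reduction}. Fix an instance, and write $I(v)$ for the set of edges of $S$ incident with $v$. We define an $S$-colored graph $X$. The class $V_v(X)$ consists of the pairs $(h,a)$ with $h\in V_v(H)$ and $a\in\F^{I(v)}$, where $a$ must have an even number of ones unless $v=s$. For $uv\in E(S)$, the vertices $(h,a)\in V_u(X)$ and $(h',a')\in V_v(X)$ are adjacent if
\[
hh'\in E(H)\qquad\text{and}\qquad a(uv)=a'(uv).
\]
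This is the color-wise tensor product of $H$ with a CFI graph, as in~\cite{Curticapean}, except that we drop the parity constraint at $s$. In its place, every vertex $(h,a)\in V_s(X)$ receives the \emph{output}
\[
\mathrm{out}(h,a)=z(h)+\sum_{e\in I(s)}a(e)\;\in\F.
\]
The next two lemmas are versions of the standard properties of CFI graphs~\cite{CFI,Curticapean}. Put $\beta=|E(S)|-|V(S)|+1$.

\begin{lem}\label{lem:count}
For $p\in\F$, exactly $2^{\beta}Z_p$ transversals of $X$ have output $p$ at their vertex in $V_s(X)$.
\end{lem}

\begin{proof}
A transversal of $X$ amounts to a transversal of $H$ together with a set of edges of $S$ that has even degree at every $v\ne s$. Such a set also has even degree at $s$, so the output is $z(h_s)$. These sets form the cycle space of the connected graph $S$, which has $2^{\beta}$ elements.
\end{proof}

\begin{lem}\label{lem:flip}
For every $e\in E(S)$, the graph $X-E_e(X)$ has an automorphism that maps every class to itself and changes the output of every vertex in $V_s(X)$.
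\end{lem}

\begin{proof}
Take a shortest path in $S$ from $s$ to the set of endpoints of $e$, and extend it by $e$. This gives a path $s=v_0,v_1,\dots,v_r$ with edges $e_1,\dots,e_r=e$. In every vertex $(h,a)$ of class $v_0$, flip the entry $a(e_1)$. For $0<i<r$, flip $a(e_i)$ and $a(e_{i+1})$ in every vertex of class $v_i$. This changes the parity of $a$ in class $s$ and nowhere else. Every edge of $S$ other than $e$ is flipped at both of its endpoints or at neither, so adjacency is preserved outside of $E_e(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
For $b\in\F$, let $G_b$ be the disjoint union of $X$ and $A$, together with edges from every $w\in V_s(X)$ to all vertices in the port $P_{\mathrm{out}(w)+b}$. We regard $G_b$ as uncolored. Both $G_0$ and $G_1$ have the same number of vertices, which lies between $m+t$ and $n$. We output them after adding isolated vertices until they have $n$ vertices. By Fact~\ref{fact:equiv}(d), this padding does not affect whether the $(m+t)$-decks agree, so we ignore it from now on.

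We compare the subgraphs of $G_0$ and $G_1$ with at most $m+t$ vertices. Call a subgraph \emph{full} if it contains an edge from $E_e(X)$ for every $e\in E(S)$. There are three kinds of subgraphs.

\emph{Subgraphs that are not full.} Fix a proper subset $J\subsetneq E(S)$ and an edge $e\notin J$. Extend the automorphism from Lemma~\ref{lem:flip} by the identity on $A$. As it changes all outputs, the extension is an isomorphism from $G_0-E_e(X)$ to $G_1-E_e(X)$. It matches the subgraphs of $G_0$ that meet exactly the edge classes in $J$ with the corresponding subgraphs of $G_1$. Subgraphs of this kind therefore contribute equally to $\sub(F,G_0)$ and $\sub(F,G_1)$, for every $F$.

\emph{Full subgraphs with fewer than $t$ vertices in $A$.} By (A1) and Fact~\ref{fact:equiv}(b), there is a bijection $U\mapsto U'$ on the subsets of $V(A)$ of size less than $t$ such that $A^0[U]\simeq A^1[U']$. Each of these isomorphisms maps $P_i\cap U$ onto $P_{i+1}\cap U'$ for $i\in\F$. Extended by the identity on $X$, it becomes an isomorphism from $G_0[V(X)\cup U]$ to $G_1[V(X)\cup U']$. It matches the full subgraphs of $G_0$ that meet $V(A)$ exactly in $U$ with the full subgraphs of $G_1$ that meet $V(A)$ exactly in $U'$. So subgraphs of this kind also contribute equally.

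\emph{Full subgraphs with at least $t$ vertices in $A$.} A full subgraph meets all $m$ classes of $X$. A subgraph of this kind therefore has exactly $t$ vertices in $A$ and exactly one vertex in each class, and its part in $X$ is a transversal with all of its edges. If the output of this transversal is $p$, then the rest of the subgraph of $G_b$ is an arbitrary rooted subgraph of $A^{\bullet}_{p+b}$ with $t$ non-root vertices. Its root is the vertex of the transversal in $V_s(X)$.

Write $S\cdot R$ for the mixed graph obtained by identifying $s\in V(S)$ with the root of $R$. By Lemma~\ref{lem:count}, every $F$ with at most $m+t$ vertices satisfies
\begin{equation}\label{eq:main}
\sub(F,G_0)-\sub(F,G_1)=2^{\beta}\,(Z_0-Z_1)\sum_{R:\;S\cdot R\,\simeq\,F}\big(\sub(R,A^{\bullet}_0)-\sub(R,A^{\bullet}_1)\big),
\end{equation}
where $R$ ranges over the isomorphism types of rooted mixed graphs with $t$ non-root vertices. If the instance is balanced, then all these differences vanish, and the $(m+t)$-decks agree by Fact~\ref{fact:equiv}.

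Now let $Z_0\ne Z_1$. Take $R$ from (A2) and set $F=S\cdot R$. The root of $R$ is not isolated, since $R$ would otherwise occur equally often in $A^{\bullet}_0$ and $A^{\bullet}_1$. Suppose that $R'$ also contributes to~\eqref{eq:main} for this $F$. By (A3), neither $R$ nor $R'$ contains a $K_4$ formed by edges. As $S$ is $2$-connected and contains $K_4$, it is the only block of $S\cdot R$ with such a $K_4$, and likewise for $S\cdot R'$. An isomorphism from $S\cdot R$ to $S\cdot R'$ must therefore map $S$ to $S$. In $S\cdot R$, the vertex $s$ has a neighbor outside of $S$, and in $S\cdot R'$, no vertex of $S$ other than $s$ can have one. The isomorphism thus fixes $s$, which shows that $R\simeq R'$.

Hence the sum in~\eqref{eq:main} has exactly one non-zero term. It follows that $\sub(F,G_0)\ne\sub(F,G_1)$, and the $(m+t)$-decks differ.
\end{proof}

\section{Applications of the reduction}\label{sec:applications}

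Membership in $\CeP$ was shown in Lemma~\ref{lem:upper}, so we focus on hardness. The first three proofs reduce from the sparse instances of Lemma~\ref{lem:sparse}, where we may assume that $m$ is large. Given an amplifier $A$ of order $t$, put $K=m+t$. To reduce to $\Deck(k)$ via Theorem~\ref{thm:reduction}, it suffices to find a polynomially bounded $n$ with
\begin{equation}\label{eq:room}
k(n)=K\qquad\text{and}\qquad n-K\;\ge\;2^{13}m+|V(A)|-t.
\end{equation}
Suppose that $k$ is steady and that $k(n)\ge n^{\varepsilon}$ for large $n$. Then $k$ is unbounded and grows by at most $1$ in each step, so it attains every large value $K$. It does so at some $n$ with $K\le n\le K^{1/\varepsilon}$, which we can find in time polynomial in $K$. Only the inequality in~\eqref{eq:room} remains to be checked.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
The hardness of $\Deck$ follows from that of $\Deck(k)$. Use Lemma~\ref{lem:legs} with $d=\lceil\log m\rceil$ and $L=d\,2^d$. This amplifier has size polynomial in $m$. As $m\to\infty$, we have
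\[
2^{13}m+|V(A)|-t\;\le\;2^{13}m+2^{d+1}+L\;=\;(1+o(1))\,L.
\]
Moreover, $K\ge(d-1)L$ and $\log K\le d+O(\log d)$. Since $x/\log x$ is increasing for $x\ge3$, we obtain
\[
n-K\;\ge\;(1+\varepsilon)\frac{n}{\log n}\;\ge\;(1+\varepsilon)\frac{K}{\log K}\;\ge\;(1+\varepsilon-o(1))\,L.
\]
Thus~\eqref{eq:room} holds for all large $m$.
\end{proof}

For digraphs, the amplifier wastes no vertices, so we only need room for the product $X$.

\begin{proof}[Proof of Theorem~\ref{thm:digraphs}]
Use Lemma~\ref{lem:tournament} with the least power of two $t$ such that $t\ge(2^{13}m)^{\lceil1/\varepsilon\rceil}$. Then $|V(A)|=t$ and $n-K\ge n^{\varepsilon}\ge t^{\varepsilon}\ge2^{13}m$, as required by~\eqref{eq:room}.
\end{proof}

If the cards may miss a constant fraction of the vertices, then constantly many legs suffice.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Fix $d$ with $(d-1)(1-\alpha)\ge2$, and use Lemma~\ref{lem:legs} with $L=2^{13}m+2^{d+1}$. Let $n=\lceil K/\alpha\rceil$. Then $\lfloor\alpha n\rfloor=K$, and
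\[
n-K\;\ge\;(1-\alpha)K\;\ge\;(1-\alpha)(d-1)L\;\ge\;2L\;\ge\;2^{13}m+|V(A)|-t.
\]
So~\eqref{eq:room} holds. The classes of $X$ have at most $2^{13}$ vertices, we have $\Delta(S)\le10$, the ports are single vertices, and $\Delta(A)$ is bounded in terms of $d$. The degrees in the output graphs are therefore bounded in terms of $\alpha$. Finally, $n=O(m)$, so an algorithm with running time $2^{o(n)}$ would refute $\ETH$ by Lemma~\ref{lem:sparse}.
\end{proof}

In the parameterized setting, we can afford a graph $S$ of large degree.

\begin{proof}[Proof of Theorem~\ref{thm:param}]
By Lemma~\ref{lem:upper}, two graphs $G$ and $G'$ have the same $k$-deck for $k\ge1$ if and only if the disjoint union of $G\diamond G$ and $G'\diamond G'$ has as many $k$-cliques as two disjoint copies of $G\diamond G'$. This gives one of the two reductions.

Conversely, let $Y_0$ and $Y_1$ be non-empty graphs whose numbers of $k$-cliques are to be compared, and let $Y$ be their disjoint union. We may assume $k\ge4$. Let $S$ be the complete graph on $\{1,\dots,k\}$ and let $s=1$. Let $V_i(H)=V(Y)\times\{i\}$, and join $(y,i)$ and $(y',j)$ if $i\ne j$ and $yy'\in E(Y)$. Set $z(y,1)=p$ for $y\in V(Y_p)$. Then $Z_p$ is $k!$ times the number of $k$-cliques in $Y_p$. With the amplifier from Example~\ref{ex:trivial}, Theorem~\ref{thm:reduction} yields two graphs on $2^{k-1}k\,|V(Y)|+1$ vertices that have the same $(k+1)$-deck if and only if $Z_0=Z_1$.

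If $Y_1$ is a single vertex, then the decks agree if and only if $Y_0$ has no $k$-clique. This shows $\mathsf{coW[1]}$-hardness. It also shows the lower bound, since $\ETH$ rules out detecting $k$-cliques in time $f(k)\,n^{o(k)}$~\cite{CHKX}.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

Deciding whether two graphs agree on all patterns with at most $k$ vertices is as hard as comparing two arbitrary $\mathsf{\#P}$-functions. This remains true when the patterns may contain all but $O(n/\log n)$ vertices of a graph, or all but $n^{\varepsilon}$ vertices of a digraph.

For undirected graphs, we do not settle the range in which $n-k$ lies between $n^{\varepsilon}$ and about $n/\log n$. Amplifiers that waste fewer vertices would extend Theorem~\ref{thm:graphs} into this range. By~\eqref{eq:main}, they would also give new non-isomorphic graphs with equal decks of very large cards. Do such amplifiers exist, or does $\Deck$ turn into graph isomorphism once $n-k=o(n/\log n)$?

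One may also restrict the input graphs. Theorem~\ref{thm:linear} shows that bounded degree does not help, but our construction does not yield planar graphs. Can the $k$-decks of planar graphs be compared in polynomial time?

\begin{thebibliography}{99}
\small

\bibitem{Babai} L.~Babai. Graph isomorphism in quasipolynomial time. In \emph{Proc.\ STOC}, 2016.

\bibitem{BCGR} J.~B\"oker, Y.~Chen, M.~Grohe, and G.~Rattan. The complexity of homomorphism indistinguishability. In \emph{Proc.\ MFCS}, 2019.

\bibitem{CFI} J.-Y.~Cai, M.~F\"urer, and N.~Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A.~Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. \emph{J.\ Comput.\ Syst.\ Sci.} 72, 2006.

\bibitem{Curticapean} R.~Curticapean. Count on CFI graphs for \#P-hardness. arXiv:2305.04767, 2023.

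\bibitem{FFK} S.~A.~Fenner, L.~J.~Fortnow, and S.~A.~Kurtz. Gap-definable counting classes. \emph{J.\ Comput.\ Syst.\ Sci.} 48, 1994.

\bibitem{binomial} D.~D.~Freydenberger, P.~Gawrychowski, J.~Karhum\"aki, F.~Manea, and W.~Rytter. Testing $k$-binomial equivalence. arXiv preprint, 2015.

\bibitem{HHRT} E.~Hemaspaandra, L.~A.~Hemaspaandra, S.~P.~Radziszowski, and R.~Tripathi. Complexity results in graph reconstruction. \emph{Discrete Appl.\ Math.} 155, 2007.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J.\ Comput.\ Syst.\ Sci.} 63, 2001.

\bibitem{Kelly} P.~J.~Kelly. A congruence theorem for trees. \emph{Pacific J.\ Math.} 7, 1957.

\bibitem{KW} A.~V.~Kostochka and D.~B.~West. On reconstruction of graphs from the multiset of subgraphs obtained by deleting $\ell$ vertices. arXiv:2004.05527, 2020.

\bibitem{LRS} M.~Lichter, S.~Ra{\ss}mann, and P.~Schweitzer. Computational complexity of the Weisfeiler--Leman dimension. In \emph{Proc.\ CSL}, 2025.

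\bibitem{Lovasz} L.~Lov\'asz. \emph{Large Networks and Graph Limits}. American Mathematical Society, 2012.

\bibitem{Luks} E.~M.~Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J.\ Comput.\ Syst.\ Sci.} 25, 1982.

\bibitem{Nydl} V.~N\'ydl. Finite undirected graphs which are not reconstructible from their large cardinality subgraphs. \emph{Discrete Math.} 108, 1992.

\bibitem{Seppelt} T.~Seppelt. An algorithmic meta theorem for homomorphism indistinguishability. In \emph{Proc.\ MFCS}, 2024.

\bibitem{graphlet} N.~Shervashidze, S.~V.~N.~Vishwanathan, T.~Petri, K.~Mehlhorn, and K.~Borgwardt. Efficient graphlet kernels for large graph comparison. In \emph{Proc.\ AISTATS}, 2009.

\bibitem{Stockmeyer} P.~K.~Stockmeyer. The falsity of the reconstruction conjecture for tournaments. \emph{J.\ Graph Theory} 1, 1977.

\bibitem{Toda} S.~Toda. PP is as hard as the polynomial-time hierarchy. \emph{SIAM J.\ Comput.} 20, 1991.

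\bibitem{Toran} J.~Tor\'an. Complexity classes defined by counting quantifiers. \emph{J.\ ACM} 38, 1991.

\bibitem{Wagner} K.~W.~Wagner. The complexity of combinatorial problems with succinct input representation. \emph{Acta Informatica} 23, 1986.

\end{thebibliography}

\end{document}
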